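\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\diag}{\mathrm{diag}}

\title{\textbf{On Negatively Dependent Stochastic Processes\\ as Factors of IID}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a family of Bernoulli random variables is a factor of IID, equivariantly under all of its symmetries, whenever its covariance matrices are bounded in operator norm under all external fields. Neither amenability nor summability of the covariances is needed. The theorem covers all Rayleigh processes and all processes with log-concave generating polynomials, including the infinite-volume limits of the arboreal gas and of the random-cluster model with $q\le1$. It generalizes a recent theorem on strongly Rayleigh processes. We deduce that on every graph of bounded degree, a two-state spin system with a spectral gap that is uniform over pinnings is a factor of IID. In the opposite direction, we construct a stationary, finite-valued, $1$-dependent, negatively associated process on $F_2\times\Z$ that is not a factor of IID. So neither negative association nor finite dependence suffices on general groups.
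\end{abstract}

\section{Introduction}\label{Sec:Intro}

A recurring theme in the theory of negative dependence is that negatively dependent processes behave like independent ones. Alishahi, Barzegar and Zamani \cite{ABZ} gave an instance of this by extending Kolmogorov's zero-one law. They showed that a negatively associated sequence of Bernoulli variables with summable covariances is tail trivial, and concluded that strongly Rayleigh processes and stationary negatively associated processes are tail trivial. One can also ask for a construction: which negatively dependent processes can be \emph{built} from independent variables, by a rule that respects their symmetries? Such processes are called factors of IID.

Lyons and Steif \cite{LS} proved that stationary determinantal processes on $\Z^d$ are isomorphic to Bernoulli shifts, and Lyons and Thom \cite{LT} treated amenable groups. The nonamenable case is harder, since the boundary of a finite set is never negligible. A recent preprint of OpenAI \cite{OAI} shows that the free uniform spanning forest is a factor of IID, and that so is every invariant strongly Rayleigh process on a countable group. Strongly Rayleigh measures \cite{BBL} have covariance matrices with uniformly summable rows, which is also what drives \cite{ABZ}. However, this class leaves out general matroids, random forests and the random-cluster model with $q<1$, which are among the motivating examples of the subject \cite{Pem}.

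In this paper, we show that a bound on the operator norm is enough. Let $\X=(X_i)_{i\in V}$ be a process with a countable index set. A \emph{symmetry} of $\X$ is a permutation of $V$ that preserves its law. For a group $\Gamma$ of symmetries, $\X$ is a \emph{$\Gamma$-factor of IID} if there are i.i.d.\ variables $\omega=(\omega_i)_{i\in V}$ in a standard Borel space and a measurable map $\Phi$ such that $\Phi(\omega)$ has the law of $\X$ and $\Phi(\gamma\omega)=\gamma\Phi(\omega)$ almost surely for each $\gamma\in\Gamma$. When $V=\Gamma$ and $\Gamma$ acts by left translations, we omit $\Gamma$ from the notation.

For a probability measure $\mu$ on $\{0,1\}^\Lambda$, with $\Lambda$ finite, and an \emph{external field} $h\in\R^\Lambda$, let $\mu_h(x)\propto e^{\langle h,x\rangle}\mu(x)$. We say that $\mu$ has \emph{bounded covariances with constant $L$} if the covariance matrix of $\mu_h$ has operator norm at most $L$ for every $h$. A $\{0,1\}$-valued process has \emph{bounded covariances} if all its finite-dimensional marginals do, with a common constant. This is a version of spectral independence \cite{ALO}, and is called semi-log-concavity in \cite{ES}. The property passes to marginals and to weak limits, with the same constant.

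\begin{thrm}\label{Th:Main}
Let $\X=(X_i)_{i\in V}$ be a $\{0,1\}$-valued process with bounded covariances, and let $\Gamma$ be any group of symmetries of $\X$. Then $\X$ is a $\Gamma$-factor of IID. Moreover, if $B=(B_i)_{i\in V}$ are i.i.d.\ Brownian motions independent of $\X$, then the pair $(\X,B)$ is $\Gamma$-equivariantly isomorphic to $B$.
\end{thrm}

Section~\ref{Sec:Bounded} contains the proof of Theorem~\ref{Th:Main} and its first consequences. The theorem applies to \emph{Rayleigh} processes, whose pairwise correlations are nonpositive under all external fields, and to \emph{log-concave} processes, whose generating polynomials are log-concave. Each of these classes contains the strongly Rayleigh processes. The second also contains the limits of the arboreal gas and of the random-cluster model with $q\le1$, on any graph. The theorem applies as well to the free Ising state whenever its two-point function is bounded on $\ell^2$. This example shows that bounded covariances is strictly weaker than summability, and on regular trees it gives the exact range of the factor of IID property, apart from the endpoint.

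The proof uses Eldan's stochastic localization \cite{Eld}, in the form of noisy observations \cite{EM}. The idea of taking its driving Brownian motions as the i.i.d.\ source is due to Nam, Sly and Zhang \cite{NSZ}. If the rows of the covariance matrices are uniformly summable, the drift is Lipschitz in the supremum norm and the infinite system of equations can be solved by iteration. Under our hypothesis no such estimate is available. We show instead that the finite-volume posterior covariance operators converge \emph{strongly}, and that this prevents any randomness from entering at infinity.

Spectral independence is usually assumed only under \emph{pinnings}, that is, after conditioning on the values of some coordinates. In Section~\ref{Sec:Spin}, we show that this is enough for local interactions. A \emph{two-state system with bound $K$} on a finite graph $H$ is a probability measure on subsets $\sigma$ of its vertices of the form
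\begin{align}\label{Eq:TwoState}
\pi(\sigma)\propto\prod_{x\in\sigma}\lambda_x\prod_{xy\in E(H):\ x,y\in\sigma}w_{xy},\qquad 0\le\lambda_x,w_{xy}\le K.
\end{align}
Examples are the hard-core model and Ising models with couplings of either sign. We say that $\pi$ has \emph{uniform gap} $\kappa$ if every pinning $\pi'$ of $\pi$, including $\pi$ itself, satisfies
\begin{align}\label{Eq:Gap}
\kappa\,\var_{\pi'}(f)\le\sum_x\E_{\pi'}\big[\var_{\pi'}(f\mid\sigma_y:y\ne x)\big]\qquad\text{for all }f.
\end{align}
For bounded degrees and bounded marginals, this follows from spectral independence under pinnings \cite{CLV}.

\begin{thrm}\label{Th:Spin}
Let $G$ be a countable graph of bounded degree, and let $K,\kappa>0$. Suppose that $\X$ is a weak limit of two-state systems with bound $K$ and uniform gap $\kappa$, on finite subgraphs increasing to $G$. Then $\X$ is a $\Gamma$-factor of IID for every group $\Gamma$ of automorphisms of $G$ that preserves its law.
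\end{thrm}

The link with negative dependence is that such a system becomes log-concave when it is restricted to a sufficiently sparse set.

In Section~\ref{Sec:NA}, we return to the hypothesis of \cite{ABZ}. A real-valued process is \emph{negatively associated} (NA) if bounded increasing functions of disjoint finite sets of coordinates have nonpositive covariance \cite{JP}. A process on a graph is \emph{$1$-dependent} if its restrictions to any two sets at distance at least $2$ are independent. Let $F_2$ be the free group of rank two.

\begin{thrm}\label{Th:NA}
On the standard Cayley graph of $F_2\times\Z$ there is a stationary, finite-valued, $1$-dependent NA process that is not a factor of IID.
\end{thrm}

This process is tail trivial and has summable covariances. On amenable transitive graphs, by contrast, every invariant finitely dependent process is a factor of IID \cite{Spi}. Our obstruction is cohomological. It rests on Popa's cocycle superrigidity theorem \cite{Pop08}, and it is in the spirit of his use of cohomology to distinguish actions from Bernoulli shifts \cite{Pop06}.

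Our results leave some questions unanswered. The process in Theorem~\ref{Th:NA} takes more than two values, and we have not found a $\{0,1\}$-valued NA example. The method gives no example on a free group. Finally, we do not know whether a stationary process with nonpositive correlations under all pinnings, but not under all external fields, must be a factor of IID.

\section{Factors of IID and the bounded covariances property}\label{Sec:Bounded}

We first prove Theorem~\ref{Th:Main}, and then verify its hypothesis for Rayleigh processes, log-concave processes and the Ising model. Throughout, $\|\cdot\|$ is the norm of $\ell^2(V)$ or the corresponding operator norm, and $(e_i)$ is the standard basis. We write $\preceq$ for the positive semidefinite order and $P_S$ for the coordinate projection onto $S\subseteq V$. Identities between $\sigma$-fields are understood modulo null sets.

\subsection{Proof of Theorem \ref{Th:Main}}\label{Subsec:Proof}

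The idea is to observe each $X_i$ through Gaussian noise, and to show that the innovations of these observations determine $\X$. In finite volume, the observations solve an ordinary differential equation driven by the innovations. The derivative of the solution is governed by the posterior covariances. Their strong convergence (Lemma~\ref{Lem:Strong}) shows that distant innovations carry little of this derivative, uniformly in the volume (Lemma~\ref{Lem:Tight}). The Gaussian Poincar\'e inequality then allows us to discard them.

For use in Section~\ref{Sec:Spin}, we work conditionally on a $\sigma$-field $\Gcal$. Let $B=(B_i)_{i\in V}$ be i.i.d.\ standard Brownian motions, independent of $(\X,\Gcal)$. Define
\begin{gather}
Y_i(t)=tX_i+B_i(t),\qquad \Fcal_t=\Gcal\vee\sigma\big(Y_i(s):i\in V,\ s\le t\big),\nonumber\\
a_i(t)=\E[X_i\mid\Fcal_t],\qquad W_i(t)=Y_i(t)-\int_0^ta_i(s)\,ds.\label{Eq:Innovation}
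\end{gather}
Here $a_i$ is a jointly measurable version. By Fubini's theorem, $W$ does not depend on the version.

\begin{prop}\label{Prop:Relative}
Suppose there is a constant $L$ such that, for each finite $\Lambda\subseteq V$, the conditional law of $(X_i)_{i\in\Lambda}$ given $\Gcal$ almost surely has bounded covariances with constant $L$. Then $W=(W_i)_{i\in V}$ are i.i.d.\ standard Brownian motions independent of $\Gcal$, and
\begin{align*}
\Gcal\vee\sigma(W)=\Gcal\vee\sigma(\X,B).
\end{align*}
\end{prop}

Assume the hypothesis of the proposition, and fix finite sets $\Lambda_n\uparrow V$. Define $\Fcal^n_t$ like $\Fcal_t$, using only $i\in\Lambda_n$. For $i,j\in\Lambda_n$, put
\begin{align*}
a^n_i(t)=\E[X_i\mid\Fcal^n_t],\qquad C^n_{ij}(t)=\cov(X_i,X_j\mid\Fcal^n_t),\qquad W^n_i(t)=Y_i(t)-\int_0^ta^n_i(s)\,ds.
\end{align*}
We extend $C^n(t)$ by zero to an operator on $\ell^2(V)$.

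Let $\mu^n$ be the conditional law of $(X_i)_{i\in\Lambda_n}$ given $\Gcal$, and let $m^n(h)$ be the mean of $\mu^n_h$. The Jacobian matrix $Dm^n(h)$ is the covariance matrix of $\mu^n_h$, so $m^n$ is smooth and $L$-Lipschitz. By the Cameron--Martin formula and the identity $X_i^2=X_i$, the conditional law of $(X_i)_{i\in\Lambda_n}$ given $\Fcal^n_t$ is $\mu^n_{h(t)}$, where $h_i(t)=Y_i(t)-t/2$. Hence
\begin{align}\label{Eq:Filter}
a^n(t)=m^n(h(t)),\qquad C^n(t)=Dm^n(h(t)),\qquad 0\preceq C^n(t)\preceq LI.
\end{align}
The process $W^n_i(t)=B_i(t)+\int_0^t(X_i-a^n_i(s))\,ds$ is a continuous $(\Fcal^n_t)$-martingale, and $\langle W^n_i,W^n_j\rangle_t=\delta_{ij}t$. By L\'evy's characterization, $W^n$ is a standard Brownian motion in $\R^{\Lambda_n}$, independent of $\Fcal^n_0=\Gcal$.

For each $t$, martingale convergence gives, almost surely,
\begin{align*}
a^n_i(t)\to a_i(t),\qquad C^n_{ij}(t)\to C_{ij}(t):=\cov(X_i,X_j\mid\Fcal_t).
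\end{align*}
We take these limits as jointly measurable versions, with the value $0$ if one of them fails to exist. Then $C(t)$ is an operator with $0\preceq C(t)\preceq LI$. By bounded convergence,
\begin{align}\label{Eq:WConv}
\sup_{t\le T}|W^n_i(t)-W_i(t)|\to0\quad\text{in }L^2,\qquad\text{for all }i\in V,\ T>0.
\end{align}
This proves the first assertion of Proposition~\ref{Prop:Relative}.

Entrywise convergence of $C^n(t)$ would still allow part of a row to escape to infinity. The next lemma, which is the key step, rules this out.

\begin{lem}\label{Lem:Strong}
For every $t\ge0$ and $i\in V$, we have $\E\|(C^n(t)-C(t))e_i\|^2\to0$.
\end{lem}

\begin{proof}
We omit $t$ from the notation. Let $D^n$ be the conditional covariance matrix of $(a_j)_{j\in\Lambda_n}$ given $\Fcal^n$. The law of total covariance gives
\begin{align*}
C^n_{jk}=\E[C_{jk}\mid\Fcal^n]+D^n_{jk},\qquad j,k\in\Lambda_n.
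\end{align*}
Both matrices on the right are positive semidefinite, so $0\preceq D^n\preceq C^n\preceq LI$. Thus $(D^n)^2\preceq LD^n$, and for $i\in\Lambda_n$,
\begin{align*}
\E\|D^ne_i\|^2\le L\,\E[D^n_{ii}]=L\,\E\big[(a_i-a^n_i)^2\big]\to0.
\end{align*}
Now $C^ne_i=P_{\Lambda_n}\E[Ce_i\mid\Fcal^n]+D^ne_i$. The vector $Ce_i\in\ell^2(V)$ is bounded and measurable with respect to $\bigvee_n\Fcal^n$. By martingale convergence in Hilbert space, the first term tends to $Ce_i$ in mean square.
\end{proof}

Fix $o\in V$ and $T>0$, and take $n$ so large that $o\in\Lambda_n$. Define $v^n,v:[0,T]\to\ell^2(V)$ by
\begin{align}\label{Eq:Adjoint}
v^n(s)=e_o+\int_s^TC^n(u)v^n(u)\,du,\qquad v(s)=e_o+\int_s^TC(u)v(u)\,du.
\end{align}
These linear equations have bounded coefficients. Picard iteration solves them pathwise and gives $\|v^n(s)\|,\|v(s)\|\le e^{LT}$.

\begin{lem}\label{Lem:Tight}
We have $\E\int_0^T\|v^n(s)-v(s)\|^2\,ds\to0$.
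\end{lem}

\begin{proof}
Subtracting the equations and applying Gr\"onwall's inequality, we get
\begin{align*}
\sup_{s\le T}\|v^n(s)-v(s)\|\le e^{LT}\int_0^T\|(C^n(u)-C(u))v(u)\|\,du.
\end{align*}
For any finite $S\subseteq V$, the integrand is at most
\begin{align*}
e^{LT}\sum_{i\in S}\|(C^n(u)-C(u))e_i\|+L\|P_{V\setminus S}\,v(u)\|.
\end{align*}
By Lemma~\ref{Lem:Strong} and bounded convergence, the sum tends to $0$ in $L^2(\prb\otimes du)$ as $n\to\infty$. The last term does not depend on $n$, and tends to $0$ in the same space as $S\uparrow V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Relative}]
For a continuous path $w:[0,T]\to\R^{\Lambda_n}$, let $y$ be the unique solution of
\begin{align}\label{Eq:ODE}
y(t)=w(t)+\int_0^tm^n\big(y(s)-\tfrac s2\mathbf 1\big)\,ds,
\end{align}
and put $F_n(w)=y_o(T)$. The function $F_n$ is random only through $\mu^n$, which is $\Gcal$-measurable. By \eqref{Eq:Filter}, $Y_o(T)=F_n(W^n)$. By Gr\"onwall's inequality,
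\begin{align}\label{Eq:Lip}
|F_n(w)-F_n(w')|\le e^{LT}\sup_{t\le T}\|w(t)-w'(t)\|.
\end{align}

Since $m^n$ is smooth, $F_n$ is continuously differentiable. Let $k(t)=\int_0^t\dot k(s)\,ds$ be a Cameron--Martin direction. At $w=W^n$, the derivative $\eta$ of the solution of \eqref{Eq:ODE} in the direction $k$ satisfies $\dot\eta=\dot k+C^n\eta$ and $\eta(0)=0$. As $C^n$ is symmetric, \eqref{Eq:Adjoint} gives $\frac{d}{ds}\langle v^n,\eta\rangle=\langle v^n,\dot k\rangle$. Therefore
\begin{align*}
\eta_o(T)=\int_0^T\langle v^n(s),\dot k(s)\rangle\,ds.
\end{align*}
In other words, $v^n$ is the Malliavin derivative of $F_n$ at $W^n$.

Fix a finite $S\subseteq V$, and let $n$ be so large that $S\subseteq\Lambda_n$. Let $F_{n,S}(w_S)$ be the average of $F_n$ over independent Brownian motions in the coordinates $\Lambda_n\setminus S$. The Poincar\'e inequality on Wiener space bounds the variance of a functional by the expected squared norm of its Malliavin derivative. We apply it in the coordinates $\Lambda_n\setminus S$, conditionally on $\Gcal$ and $W^n_S$, and obtain
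\begin{align*}
\E\big[(Y_o(T)-F_{n,S}(W^n_S))^2\big]\le\E\int_0^T\|P_{V\setminus S}\,v^n(s)\|^2\,ds.
\end{align*}
The function $F_{n,S}$ inherits the bound \eqref{Eq:Lip}. So \eqref{Eq:WConv} implies that $F_{n,S}(W^n_S)-F_{n,S}(W_S)\to0$ in $L^2$. The variable $F_{n,S}(W_S)$ is $\Gcal\vee\sigma(W)$-measurable. Letting $n\to\infty$ and using Lemma~\ref{Lem:Tight}, we find
\begin{align*}
\E\big[\var\big(Y_o(T)\mid\Gcal\vee\sigma(W)\big)\big]\le\E\int_0^T\|P_{V\setminus S}\,v(s)\|^2\,ds.
\end{align*}
The right side tends to $0$ as $S\uparrow V$. Hence $Y_o(T)$ is $\Gcal\vee\sigma(W)$-measurable for all $o$ and $T$. The same then holds for $X_o=\lim_{T\to\infty}Y_o(T)/T$ and for $B_o(t)=Y_o(t)-tX_o$. The reverse inclusion of $\sigma$-fields is clear from \eqref{Eq:Innovation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Apply Proposition~\ref{Prop:Relative} with $\Gcal$ trivial. It gives measurable maps $\Psi$ and $\Theta$ with $W=\Psi(\X,B)$ and $(\X,B)=\Theta(W)$ almost surely. The definition \eqref{Eq:Innovation} involves no choice of exhaustion. So each symmetry $\gamma$ of $\X$ satisfies $\Psi(\gamma\X,\gamma B)=\gamma W$ almost surely. Since $(\gamma\X,\gamma B)$ has the law of $(\X,B)$, it follows that $\Theta(\gamma W)=(\gamma\X,\gamma B)$ almost surely. Thus $\Theta$ is an equivariant isomorphism, and its first component is the required factor map.
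\end{proof}

\subsection{Rayleigh processes and log-concave processes}\label{Subsec:LogConcave}

A probability measure $\mu$ on $\{0,1\}^\Lambda$ is \emph{Rayleigh} if distinct coordinates have nonpositive covariance under every $\mu_h$. It is \emph{log-concave} if its generating polynomial $g(z)=\sum_x\mu(x)\prod_iz_i^{x_i}$ is log-concave on $(0,\infty)^\Lambda$. Both classes are closed under marginals and limits, and both contain the strongly Rayleigh measures \cite{BBL,BH}. A process is Rayleigh or log-concave if all its finite-dimensional marginals are.

\begin{lem}\label{Lem:Classes}
Rayleigh measures have bounded covariances with constant $1/2$. Log-concave measures have bounded covariances with constant $1$.
\end{lem}

\begin{proof}
Let $C$ be the covariance matrix of $\mu_h$. Suppose that $\mu$ is Rayleigh and $u\in\R^\Lambda$. The variance of $\sum_i|u_i|X_i$ is nonnegative, so $\sum_{i\ne j}|u_iu_jC_{ij}|\le\sum_iu_i^2C_{ii}$. Hence $\langle u,Cu\rangle\le2\sum_iu_i^2C_{ii}\le\|u\|^2/2$.

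Now suppose that $\mu$ is log-concave. Put $z_i=e^{h_i}$, and let $p$ be the mean of $\mu_h$. The matrix $C$ is the Hessian of $\log g$ as a function of $h$. By the chain rule,
\begin{align*}
C=\diag(p)+\diag(z)\,\nabla^2\log g(z)\,\diag(z)\preceq\diag(p)\preceq I.
\end{align*}
\end{proof}

\begin{cor}\label{Cor:Classes}
Every Rayleigh process and every log-concave process is a $\Gamma$-factor of IID for each group $\Gamma$ of its symmetries.
\end{cor}

Let $M$ be a matroid on $n$ elements with rank function $r$. Br\"and\'en and Huh \cite{BH} proved that for $0<q\le1$, the polynomial $\sum_Aq^{-r(A)}z_0^{n-|A|}\prod_{i\in A}z_i$ is Lorentzian, and hence log-concave on the positive orthant. So the random-cluster measure of a finite graph is log-concave when $q\le1$, for any edge weights. Taking limits, the same holds for the arboreal gas (the weighted random forest), for random connected spanning subgraphs, and for random bases and independent sets of any matroid. See also \cite{ALOV}.

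By an \emph{infinite-volume limit} of such a model on a locally finite graph $G$, we mean a weak limit of its laws on finite graphs that agree with $G$ on larger and larger sets. This allows arbitrary deterministic boundary conditions, as well as finite quotients of $G$.

\begin{cor}\label{Cor:FK}
On any locally finite graph, every infinite-volume limit of the random-cluster model with $0<q\le1$, of the arboreal gas, or of the uniform connected spanning subgraph is a $\Gamma$-factor of IID, for each group $\Gamma$ of automorphisms that preserves it.
\end{cor}

For example, on the Cayley graph of a residually finite group, every subsequential limit along finite quotients is invariant, so the corollary applies to it with the whole group. No correlation inequality for these models is used.

\subsection{The Ising model}\label{Subsec:Ising}

The next application lies outside negative dependence, and it tests the strength of Theorem~\ref{Th:Main}. Consider the ferromagnetic Ising model without external field on a locally finite graph, and let $\tau(x,y)$ be the two-point function of its free state.

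\begin{cor}\label{Cor:Ising}
If $\tau$ is the matrix of a bounded operator on $\ell^2$, then the free Ising state is a factor of IID for the automorphism group of the graph.
\end{cor}

\begin{proof}
Ding, Song and Sun \cite{DSS} proved that, on a finite graph, the covariance of two spins in an arbitrary external field is at most its value in zero field. That value is at most $\tau(x,y)$ by Griffiths' inequality, and the covariance is nonnegative by the FKG inequality. So the finite-volume free measures have bounded covariances with constant $\|\tau\|/4$, when written in $\{0,1\}$ coordinates. This passes to the limit.
\end{proof}

\begin{ex}
On the $d$-regular tree with $d\ge3$, we have $\tau(x,y)=\theta^{\mathrm{dist}(x,y)}$, where $\theta=\tanh\beta$. Let $b$ be the height function that increases toward a fixed end, and put $\psi=(d-1)^{b/2}$. The sum of $\psi$ over the sphere of radius $n$ about $x$ is at most $(n+1)(d-1)^{n/2}\psi(x)$. By the Schur test, $\tau$ is bounded if $\theta<(d-1)^{-1/2}$, and the free state is then a factor of IID. The covariances are summable only if $\theta<(d-1)^{-1}$.

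For $\theta>(d-1)^{-1/2}$, the free state is not a factor of IID, by an argument of Sly presented in \cite{Lyo}. So in this family the hypothesis of Theorem~\ref{Th:Main} misses at most one parameter value. The range $\theta\le c(d-1)^{-1/2}$, for large $d$, was treated in \cite{NSZ}. We include the tree as evidence of sharpness, and claim no priority for this special case.
\end{ex}

\section{Spin systems with a spectral gap}\label{Sec:Spin}

In this section we prove Theorem~\ref{Th:Spin}. A system with a uniform gap need not have bounded covariances, because external fields can drive it through a phase transition. We get around this by sampling the spins in finitely many sparse batches, each of which is log-concave given the earlier ones.

\subsection{Log-concavity of sparse marginals}

We begin with a local test for log-concavity. Its proof follows the homogenization argument used for Mason's conjecture in \cite{ALOV,BH}. Let $\nu$ be a probability measure that is positive on all subsets of a finite set $S$. For $A\subseteq S$, define a matrix $N^A$, indexed by $S\setminus A$, by
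\begin{align*}
N^A_{xx}=1,\qquad N^A_{xy}=1-\frac{\nu(A)\,\nu(A\cup\{x,y\})}{\nu(A\cup\{x\})\,\nu(A\cup\{y\})}\quad(x\ne y).
\end{align*}

\begin{lem}\label{Lem:Local}
If $N^A\succeq\frac12I$ for every $A\subseteq S$, then $\nu$ is log-concave.
\end{lem}

\begin{proof}
We use the following criterion from \cite[Section 2]{BH}. Suppose that a homogeneous polynomial with nonnegative coefficients has M-convex support, and that each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue. Then it is log-concave on the positive orthant.

Let $n=|S|\ge1$ and $p(z_0,z)=\sum_A\nu(A)z_0^{3n-|A|}\prod_{x\in A}z_x$. The support of $p$ is the set of lattice points of a box with a prescribed coordinate sum, so it is M-convex. The nonzero derivatives of degree two are $\partial_A\partial_0^{k-2}p$, where $k=3n-|A|\ge2n$. On the variables that remain, the Hessian has entries
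\begin{align*}
H_{00}=k!\,\nu(A),\quad H_{0x}=(k-1)!\,\nu(A\cup\{x\}),\quad H_{xy}=(k-2)!\,\nu(A\cup\{x,y\}),\quad H_{xx}=0.
\end{align*}
The Schur complement of the positive entry $H_{00}$ has entries
\begin{align*}
-(k-2)!\,\frac{\nu(A\cup\{x\})\,\nu(A\cup\{y\})}{\nu(A)}\Big(N^A_{xy}-\frac1k\Big).
\end{align*}
The matrix with all entries equal to $1/k$ has norm at most $n/k\le1/2$. So the Schur complement is negative semidefinite, and $H$ has exactly one positive eigenvalue. Thus $p$ is log-concave, and we set $z_0=1$.
\end{proof}

The next proposition combines the gap with the finite speed of propagation of Glauber dynamics. This way of obtaining decay of correlations is classical; see \cite{BKMP}. Here we need the decay in operator norm.

\begin{prop}\label{Prop:Sparse}
For all $\Delta,K,\kappa$ there is an $R$ with the following property. Let $\pi$ be a two-state system with bound $K$ and uniform gap $\kappa$, on a finite graph of maximum degree at most $\Delta$. Let $S$ be a set of vertices at pairwise distances greater than $R$. Under any pinning of vertices outside $S$, the law $\nu$ of $\sigma\cap S$ is log-concave.
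\end{prop}

\begin{proof}
We may assume that $K,\Delta\ge1$ and $R\ge2$. Delete the pinned vertices and absorb their interactions into the activities $\lambda_x$. Remove from $S$ the vertices whose activity is now zero, since their spins vanish identically. As $S$ contains no edge, $\nu$ is then positive on all subsets of $S$.

Fix $A\subseteq S$, and condition further on $\sigma\cap S=A$. All expectations below refer to this pinning. For $x\in S\setminus A$, let $f_x(\sigma)$ be the product of $w_{xy}$ over the neighbors $y\in\sigma$ of $x$. Given all other spins, any unpinned spin vanishes with probability at least $(1+K^{\Delta+1})^{-1}$. Hence
\begin{align*}
0\le f_x\le K^\Delta,\qquad \E f_x\ge b:=(1+K^{\Delta+1})^{-\Delta}.
\end{align*}
By \eqref{Eq:TwoState}, we have $\nu(A\cup\{x\})=\nu(A)\lambda_x\E f_x$ and $\nu(A\cup\{x,y\})=\nu(A)\lambda_x\lambda_y\E[f_xf_y]$. Therefore
\begin{align*}
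N^A_{xy}=-\frac{\cov(f_x,f_y)}{\E f_x\,\E f_y}\qquad(x\ne y).
\end{align*}
By Lemma~\ref{Lem:Local}, it suffices to show that the off-diagonal part of the matrix $(\cov(f_x,f_y))$ has norm at most $b^2/2$.

Let $(\sigma_t)$ be the stationary heat-bath dynamics of the pinned measure, in which each unpinned spin is updated at rate one. Let $(Q_t)$ be its semigroup. Then
\begin{align}\label{Eq:Split}
\cov(f_x,f_y)=\cov(Q_tf_x,Q_tf_y)+\E\big[\cov\big(f_x(\sigma_t),f_y(\sigma_t)\mid\sigma_0\big)\big].
\end{align}

Consider the first term. Let $F=\sum_xu_xf_x$. Each spin affects at most one $f_x$, and each $f_x$ depends on at most $\Delta$ spins. So \eqref{Eq:Gap} gives
\begin{align*}
\var(Q_tF)\le e^{-2\kappa t}\var(F)\le e^{-2\kappa t}\kappa^{-1}\Delta K^{2\Delta}\|u\|^2.
\end{align*}
Choose $t=t(\Delta,K,\kappa)$ so that the right side is at most $b^2\|u\|^2/4$. The first terms in \eqref{Eq:Split} then form a positive semidefinite matrix of norm at most $b^2/4$. Its off-diagonal part obeys the same bound.

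For the second term, construct the dynamics from independent Poisson clocks and uniform variables. Let $\ell=\mathrm{dist}(x,y)<\infty$ and $r=\lfloor(\ell-1)/2\rfloor$. (If $x$ and $y$ lie in different components, this term is zero.) Let $\tilde f_x$ be the value of $f_x$ at time $t$ when all updates outside the ball of radius $r$ about $x$ are ignored. If $\tilde f_x\ne f_x(\sigma_t)$, there is a walk $z_1,\dots,z_{r+1}$, starting at a neighbor of $x$, whose vertices are updated at decreasing times in $[0,t]$. Whatever $\sigma_0$ is, this has probability at most $(\Delta t)^{r+1}/(r+1)!$. The balls about $x$ and $y$ are disjoint, so $\tilde f_x$ and $\tilde f_y$ are independent given $\sigma_0$. The second term in \eqref{Eq:Split} is therefore at most $4K^{2\Delta}(\Delta t)^{r+1}/(r+1)!$ in absolute value.

Thus the off-diagonal second terms form a symmetric matrix whose absolute row sums are at most
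\begin{align*}
4K^{2\Delta}\sum_{\ell>R}\Delta^\ell\,\frac{(\Delta t)^{\lfloor(\ell+1)/2\rfloor}}{\lfloor(\ell+1)/2\rfloor!}.
\end{align*}
The series converges, so this is at most $b^2/4$ when $R$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Spin}}

\begin{proof}[Proof of Theorem \ref{Th:Spin}]
Let $R$ be given by Proposition~\ref{Prop:Sparse}. Let $U=(U_x)$ be i.i.d.\ uniform labels on the vertices, independent of $\X$. Give each vertex the least positive integer not given to a vertex with a smaller label within distance $R$. This rule is well defined, since almost surely there is no infinite sequence of vertices with decreasing labels and steps of length at most $R$. It produces an equivariant partition into a bounded number of classes $S_1,\dots,S_k$, each with pairwise distances greater than $R$.

Put $X^j_x=X_x1_{\{x\in S_j\}}$. Let $B^1,\dots,B^k$ be independent families of i.i.d.\ Brownian motions, independent of $(\X,U)$, and set
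\begin{align*}
\Gcal_j=\sigma\big(U,\X^1,B^1,\dots,\X^{j-1},B^{j-1}\big).
\end{align*}
Fix $U$. By Proposition~\ref{Prop:Sparse} and weak convergence, the spins in a finite subset of $S_j$ have a log-concave law given any finitely many spins in the earlier classes. By martingale convergence, this remains true given all spins in the earlier classes. So, by Lemma~\ref{Lem:Classes}, Proposition~\ref{Prop:Relative} applies to $\X^j$, $B^j$ and $\Gcal_j$ with $L=1$.

We obtain families $W^j$ of i.i.d.\ Brownian motions such that $W^j$ is independent of $\Gcal_j$ and $\Gcal_{j+1}=\Gcal_j\vee\sigma(W^j)$. Consequently the labels $(U_x,W^1_x,\dots,W^k_x)$ are i.i.d.\ over $x$, and they determine $\X=\sum_j\X^j$. These labels are $\Gamma$-equivariant functions of $(\X,U,B^1,\dots,B^k)$. As in the proof of Theorem~\ref{Th:Main}, the inverse map is equivariant too.
\end{proof}

\begin{ex}
Consider the automorphism-invariant hard-core Markov chain with activity $\lambda$ on the $d$-regular tree. Its marginal on a ball is a hard-core measure with activities at most $\lambda$, and the same is true of every pinning of this marginal. Let $M$ be the adjacency matrix of the ball, so that $\|M\|\le2\sqrt{d-1}$.

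Take the dynamics with generator $\mathcal L$, death rate $1$, and birth rate $r_x(\sigma)=\pi(\sigma\cup\{x\})/\pi(\sigma)\le\lambda$ at $x\notin\sigma$. Put $r_x=0$ for $x\in\sigma$, and $D_xf=f(\sigma\cup\{x\})-f(\sigma)$. The Bochner identity of \cite{BCDP} gives
\begin{align*}
\E(\mathcal Lf)^2&\ge\E\sum_xr_x(D_xf)^2+\E\sum_{x,y}(I+M)_{xy}\,r_xr_y\,D_xf\,D_yf\\
&\ge\big(1-\lambda(2\sqrt{d-1}-1)\big)\,\E\sum_xr_x(D_xf)^2.
\end{align*}
The last expectation is the Dirichlet form of $\mathcal L$, and it is at most $1+\lambda$ times the right side of \eqref{Eq:Gap}. So the gap is uniform when $\lambda<1/(2\sqrt{d-1}-1)$; see also \cite{CCCYZ}. By Theorem~\ref{Th:Spin}, the chain is then a factor of IID. For comparison, uniqueness of the Gibbs measure is lost at $\lambda\sim e/d$.
\end{ex}

\section{Negative association and finite dependence}\label{Sec:NA}

This section proves Theorem~\ref{Th:NA}. We first exhibit a local constraint that no factor of IID can satisfy. We then find a $1$-dependent process that satisfies it, and store this process in the last digit of a negatively associated one.

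Let $\Gamma=F_2\times\Z$, where $F_2=\langle a,b\rangle$ and $\Z=\langle t\rangle$. Let $G$ be the Cayley graph with edges $\{x,xs\}$ for $s\in\{a,b,t\}$. It is the product of the $4$-regular tree and $\Z$. Filling in its squares gives a contractible complex, so its cycles are generated by the squares.

\subsection{Frustrated signings}

A signing $\sigma:E(G)\to\{\pm1\}$ is \emph{frustrated} if the product of the signs around every square is $-1$. An example is the signing $\sigma_0$ that gives the sign $(-1)^n$ to the tree edges at height $n$, and $+1$ to the other edges. Since the squares generate the cycles, every frustrated signing has the form $\sigma(xy)=h(x)\sigma_0(xy)h(y)$ for some $h:\Gamma\to\{\pm1\}$.

We need the following special case of Popa's theorem on products of a nonamenable group and an infinite group.

\begin{thrm}[\cite{Pop08}]\label{Th:Popa}
Let $F_2\times\Z$ act on $\Omega=[0,1]^{F_2\times\Z}$ by the Bernoulli shift, and let $D$ be a finite group. Suppose that $c:(F_2\times\Z)\times\Omega\to D$ is measurable and satisfies $c(\gamma\delta,\omega)=c(\gamma,\delta\omega)c(\delta,\omega)$ almost surely. Then there are a homomorphism $\rho:F_2\times\Z\to D$ and a measurable $\varphi:\Omega\to D$ such that $c(\gamma,\omega)=\varphi(\gamma\omega)\rho(\gamma)\varphi(\omega)^{-1}$ almost surely.
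\end{thrm}

\begin{lem}\label{Lem:Frustrated}
No $\Gamma$-equivariant measurable function of i.i.d.\ vertex labels is almost surely a frustrated signing.
\end{lem}

\begin{proof}
Suppose that $\omega\mapsto\sigma_\omega$ is such a function. We may take the labels to be uniform on $[0,1]$. Let
\begin{align*}
J_a=J_b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J_t=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{align*}
and let $D$ be the group of order $8$ that these involutions generate. Label the edge $\{x,xs\}$ by $\sigma_\omega(\{x,xs\})J_s$. Since $J_aJ_tJ_aJ_t=-I$, the ordered product of the labels around each square is $I$. So the ordered product $H_\omega(x,y)$ along a path from $x$ to $y$ does not depend on the path. It satisfies
\begin{align*}
H_\omega(x,y)H_\omega(y,z)=H_\omega(x,z),\qquad H_{\gamma\omega}(\gamma x,\gamma y)=H_\omega(x,y).
\end{align*}
Hence $c(\gamma,\omega)=H_\omega(\gamma^{-1},1)$ is a cocycle, and $c(s,\omega)=\pm J_s$ for $s\in\{a,b,t\}$.

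Take $\rho$ and $\varphi$ from Theorem~\ref{Th:Popa}, and use bars for images in $D/\{\pm I\}\cong(\Z/2\Z)^2$. For each generator $s$, the element $\bar\varphi(s\omega)\bar\varphi(\omega)^{-1}=\bar J_s\bar\rho(s)^{-1}$ is constant and has order at most two. So $\bar\varphi$ is invariant under $s^2$. As $s^2$ acts ergodically, $\bar\varphi$ is constant, and therefore $\rho(s)=\pm J_s$. But then $\rho(a)$ and $\rho(t)$ do not commute, although $a$ and $t$ do.
\end{proof}

\subsection{Proof of Theorem \ref{Th:NA}}

The following lemma says that two opposite integer variables remain negatively dependent when both are allowed to break ties with the same coin.

\begin{lem}\label{Lem:Pair}
Let $U$ and $\xi$ be independent, with $\prb(U=u)=2^{-|u|}/3$ for $u\in\Z$ and $\xi$ uniform on $\{\pm1\}$. Suppose that the bounded functions $f$ and $g$ satisfy
\begin{align*}
f(u,x)\le f(u+1,x'),\qquad g(u,x)\ge g(u+1,x')\qquad\text{for all }u\in\Z,\ x,x'\in\{\pm1\}.
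\end{align*}
Then $\cov(f(U,\xi),g(U,\xi))\le0$.
\end{lem}

\begin{proof}
By integrating over level sets, we may assume that $f$ and $g$ are the indicators of
\begin{align*}
E=\{U>u\}\cup\{U=u,\ \xi\in H\},\qquad F=\{U<u'\}\cup\{U=u',\ \xi\in H'\},
\end{align*}
where $H,H'\subseteq\{\pm1\}$. Their covariance is
\begin{align*}
\prb(E\cap F)\,\prb(E^c\cap F^c)-\prb(E\cap F^c)\,\prb(E^c\cap F).
\end{align*}
If $u>u'$ then $E\cap F$ is empty, and if $u<u'$ then $E^c\cap F^c$ is empty. If $u=u'$, these two events are disjoint subsets of $\{U=u\}$, so the first product is at most $\prb(U=u)^2/4$. The second product is at least $\prb(U>u)\,\prb(U<u)$, and each of these two factors is at least $\prb(U=u)$.
\end{proof}

A \emph{half-edge} is a pair $(x,e)$, where $e$ is an edge incident to $x$. Orient the edges arbitrarily, and let $(U_e,\xi_e)$ be independent copies of the pair in Lemma~\ref{Lem:Pair}. For an edge $e$ from $x$ to $y$, set
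\begin{align*}
U(x,e)=U_e,\qquad U(y,e)=-U_e,\qquad \eta(x,e)=\xi_e,\qquad \eta(y,e)=\sigma_0(e)\xi_e.
\end{align*}
The joint law of these variables does not depend on the orientation.

The six half-edges at a vertex are indexed by the generators and their inverses. So the vector $\eta(x,\cdot)$, taken modulo a global change of sign, lies in a fixed set of $32$ classes. Number these classes $0,\dots,31$, and let $Z_x$ be the number of the class of $\eta(x,\cdot)$. Define
\begin{align}\label{Eq:Process}
X_x=32\sum_{e\ni x}U(x,e)+Z_x.
\end{align}

\begin{prop}\label{Prop:NA}
The process $\X=(X_x)_{x\in\Gamma}$ is stationary, $1$-dependent and NA.
\end{prop}

\begin{proof}
The field $\eta$ is uniform among the signings of half-edges whose product on each edge $e$ is $\sigma_0(e)$. A translation replaces $\sigma_0$ by another frustrated signing, which has the form $h(x)\sigma_0(xy)h(y)$. Multiplying each $\eta(x,\cdot)$ by $h(x)$ transforms one of these two laws into the other, and leaves $Z$ unchanged. So $Z$ is stationary. The field $U(\cdot,\cdot)$ is stationary and independent of $Z$, and hence $\X$ is stationary.

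Each $X_x$ is a function of the independent variables on the edges at $x$, so $\X$ is $1$-dependent.

Let $f$ and $g$ be bounded increasing functions of the restrictions of $\X$ to disjoint finite sets $A$ and $A'$. Regarded as functions of the edge variables, they share only the variables on edges between $A$ and $A'$. For these edges, one at a time, replace the pair $(U_e,\xi_e)$ used by $g$ with an independent copy.

Consider the step at an edge $e$, which we may assume is oriented from $x\in A$ to $y\in A'$, and condition on all other variables. Increasing $U_e$ by one and changing $\xi_e$ arbitrarily increases $X_x$ and decreases $X_y$, because $0\le Z\le31$. It affects no other coordinate. By Lemma~\ref{Lem:Pair}, the replacement does not decrease the expectation of the product of the two functions. After the last step they are independent and have their original laws. Thus $\E[fg]\le\E[f]\,\E[g]$.
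\end{proof}

Call a configuration $z\in\{0,\dots,31\}^\Gamma$ \emph{valid at a square} if the product of the signs of the eight half-edges of that square is $-1$. This does not depend on the representatives of the classes, because each corner contributes two half-edges. By construction, $Z$ is valid at every square.

A configuration that is valid everywhere determines a frustrated signing equivariantly. Indeed, choose at each vertex the representative whose half-edge in direction $t$ is positive, and multiply the two signs on each edge. Since $Z_x\equiv X_x\pmod{32}$, Lemma~\ref{Lem:Frustrated} shows that $\X$ is not a factor of IID. It remains to make the range finite.

\begin{proof}[Proof of Theorem \ref{Th:NA}]
Let $X'_x=\max\{-M,\min\{X_x,M\}\}$, where $M$ is a large integer. This is an increasing function of $X_x$, so $\X'$ is finite-valued, stationary, $1$-dependent and NA.

Call $x$ \emph{erased} if $|X'_x|=M$. The probability $\varepsilon$ of this event tends to $0$ as $M\to\infty$. Any $k$ vertices contain at least $k/7$ that are pairwise nonadjacent, so they are all erased with probability at most $\varepsilon^{k/7}$. Join two erased vertices if their distance is at most $2$. There are at most $36^k$ paths from a given vertex with $k$ such steps. Hence, for large $M$, all erased clusters are almost surely finite. Fix such an $M$.

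Suppose that $\X'$ is a factor of IID. At each vertex that is not erased, let $z_x$ be the residue of $X'_x$ modulo $32$. Then $z$ is valid at every square without an erased corner. Each erased cluster admits an assignment of values that makes $z$ valid at all squares meeting the cluster, since $Z$ provides one. Both statements are almost sure properties of the law of $\X'$.

Use additional i.i.d.\ labels to order each erased cluster, and choose the lexicographically least such assignment. A square meets at most one cluster, so the choices do not interfere. The result is a factor of IID that is valid at every square, and it yields a frustrated signing that is a factor of IID. This contradicts Lemma~\ref{Lem:Frustrated}.
\end{proof}

\end{document}
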